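\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Homeo}{Homeo}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

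\title[Non-unitary twists by the Euler class]{A von Neumann dimension for non-unitary twists by the Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplansky proved that group algebras in characteristic zero are stably finite. His argument extends to a twisted group algebra only when the cocycle can be rescaled to have modulus one. Let $G$ be any group acting on the circle by orientation preserving homeomorphisms, with Euler cocycle $\eu$. For $0<|\la|<1$ we construct an explicit, faithful dimension function on the invariant subspaces of the regular representation twisted by $\la^{\eu}$, and we prove the rank--nullity theorem for all closed equivariant operators. It follows that the twisted group algebra $K^{\la^{\eu}}[G]$ is stably finite for every field $K$ of characteristic zero and every $\la\in K^\times$. In particular, every twisted group algebra of $\Homeo_+(S^1)$ in characteristic zero is stably finite.
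\end{abstract}

\maketitle

\section{Introduction}

A ring is \emph{stably finite} if $AB=I$ implies $BA=I$ for square matrices over it. By a theorem of Kaplansky \cite[pp.~122--123]{Kap}, the group algebra $K[G]$ has this property for every group $G$ and every field $K$ of characteristic zero. The reason is analytic. The closed right-invariant subspaces $V\subseteq\ell^2(G)^n$ have a \emph{von Neumann dimension},
\begin{equation}\label{vN}
\dim V=\sum_{i=1}^n\ip{\delta_{1,i}}{P_V\delta_{1,i}},
\end{equation}
which is faithful and satisfies the rank--nullity theorem \cite[Chapter 1]{Lueck}. The restriction on the characteristic is now known to be necessary \cite{OAI2,BLMM}.

Does the theorem hold for the twisted group algebra $K^\alpha[G]$ of a $2$-cocycle $\alpha$? Over $\C$, the classical proof applies when $|\alpha|=1$. If the class of $\log|\alpha|$ in $H^2(G;\R)$ is non-zero, however, then $\C^\alpha[G]$ admits no unital homomorphism into a tracial von Neumann algebra at all (Remark \ref{obstruction}). There are positive answers for amenable groups, by the F{\o}lner argument of \cite{AOP}, and for bi-orderable groups, by the Malcev--Neumann construction \cite{Neu}. One can also specialize to a finite field and apply \cite{ES}, provided that the resulting finite central extensions of $G$ are sofic. Not every group is sofic \cite{OAI1}, and to our knowledge the general question is open.

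In this paper we answer it for the cocycles which come from actions on the circle. The group is arbitrary, and the action need be neither faithful nor smooth. Let $\eu:G\times G\to\{0,1\}$ be the Euler cocycle of the action, let $0<|\la|<1$, and put $q=|\la|^{-2}$. Suppose that $V\subseteq \ell^2(G)^n$ is invariant for the right regular representation twisted by $\la^{\eu}$, and let $p_V$ be the compression of $P_V$ to $\ell^2(G_0)^n$, where $G_0$ is the stabilizer of the base point of the circle. The expression \eqref{vN} is no longer additive. We show that its correct replacement is
$$\dim_\la V=\sum_{i=1}^n\big\langle\delta_{1,i},\ \log_q\big(I+(q-1)p_V\big)\,\delta_{1,i}\big\rangle .$$
This function is faithful and modular (Theorem \ref{dimthm}), and every closed equivariant operator obeys the rank--nullity theorem (Theorem \ref{ranknull}). Consequently $\C^\alpha[G]$ has a faithful Sylvester rank function, and is stably finite, whenever $\log|\alpha|$ is cohomologous to a real multiple of an Euler cocycle (Corollary \ref{main}). For $\Homeo_+(S^1)$ this answers the question for all cocycles and all fields of characteristic zero (Corollary \ref{homeo}). We do not settle it for arbitrary cocycles on arbitrary groups.

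The central extension of $G$ defined by $\eu$ acts on the line, and so determines a Hardy space $H^2$ in the sense of Helson and Lowdenslager \cite{HL} and Arveson \cite{Arv}. The twisted regular representation is the quotient of $H^2$ by the range of a central Blaschke factor. Its invariant subspaces therefore correspond to inner functions, and we measure them by the determinants of their constant terms. The use of orders in the $\ell^2$-theory of group algebras goes back at least to Linnell \cite{Lin}. We study a closed operator by viewing its graph as an invariant subspace of a Hardy space, as in \cite{Sua,JM}, and we find wandering vectors by projecting the constants, as in \cite{HL,JM}. The main step is the modular law of Theorem \ref{modular}. In the disk this is a familiar property of determinants of matrix inner functions (see \cite{Ber}). In our setting there is no pointwise determinant, and we use Labuschagne's non-commutative Jensen inequality \cite{Lab} in its place.

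\section{Preliminaries}

Inner products are linear in the second variable, and $P_V$ is the orthogonal projection onto a closed subspace $V$. Groups are discrete and may be uncountable.

\subsection{Twisted group algebras}
Let $K$ be a field and let $\alpha:G\times G\to K^\times$ be a $2$-cocycle, normalized so that $\alpha(g,1)=\alpha(1,g)=1$. The algebra $K^\alpha[G]$ has a basis $\{u_g\}_{g\in G}$ with
$$u_gu_h=\alpha(g,h)u_{gh}.$$
Rescaling the basis shows that cohomologous cocycles give isomorphic algebras. Using the basis $\{u_g^{-1}\}$, one sees that
\begin{equation}\label{opp}
(K^\alpha[G])^{\mathrm{op}}\cong K^{1/\alpha}[G].
\end{equation}

A \emph{Sylvester rank function} on a unital ring is a non-negative function $\rk$ on rectangular matrices such that $\rk 0=0$, $\rk 1=1$, $\rk(AB)\le\min(\rk A,\rk B)$, and
$$\rk\begin{pmatrix}A&C\\0&B\end{pmatrix}\ \ge\ \rk\begin{pmatrix}A&0\\0&B\end{pmatrix}=\rk A+\rk B .$$
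It is \emph{faithful} if $\rk A>0$ whenever $A\neq0$. Stable finiteness and the existence of a faithful Sylvester rank function pass to unital subrings and, by transposition, to opposite rings.

\subsection{The Euler cocycle}\label{euler}
Suppose that $G$ acts on $S^1=\R/\Z$ by orientation preserving homeomorphisms. For $g\in G$, let $\hat g$ be the lift to $\R$ of the corresponding homeomorphism with $\hat g(0)\in[0,1)$. The \emph{Euler cocycle} is defined by
$$\hat g(\hat h(x))=\widehat{gh}(x)+\eu(g,h).$$
It is normalized and takes values in $\{0,1\}$; see \cite{Ghys}. The associated central extension is $\tilde G=G\times\Z$, with product
$$(g,j)(h,k)=(gh,\ j+k+\eu(g,h)).$$
It acts on $\R$ by the increasing maps $(g,j)x=\hat g(x)+j$. We write $G_0=\{g\in G:\hat g(0)=0\}$.

\subsection{The Fuglede--Kadison determinant}\label{FK}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. On $M_n(M)$ we use the trace $\Tr X=\sum_i\tau(X_{ii})$, the norm $\|X\|_2^2=\Tr X^*X$, and the determinant
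$$\Delta(X)=\inf_{\varepsilon>0}\exp\Tr\log(|X|+\varepsilon).$$
By \cite{FK}, $\Delta$ is multiplicative and $\Delta(\exp X)=\exp\operatorname{Re}\Tr X$. Hence unitaries and block unitriangular matrices have determinant one. It follows that
$$\Delta\begin{pmatrix}X&C\\0&Y\end{pmatrix}=\Delta\begin{pmatrix}X&0\\C&Y\end{pmatrix}=\Delta(X)\Delta(Y)$$
when $X$ or $Y$ is invertible, which is the only case we need. Concavity of the logarithm gives
\begin{equation}\label{amgm}
\Delta(Y)\le\big(\|Y\|_2^2/n\big)^{n/2},\qquad Y\in M_n(M).
\end{equation}
A contraction $Y$ has $\Delta(Y)\le1$, with equality only if $Y$ is unitary.

\begin{remark}\label{obstruction}
If $\pi:\C^\alpha[G]\to M$ is any unital homomorphism, then $\varphi(g)=\log\Delta(\pi(u_g))$ is finite and
$$\log|\alpha(g,h)|=\varphi(g)+\varphi(h)-\varphi(gh).$$
So no such $\pi$ exists for $\alpha=\la^{\eu}$ if $|\la|\ne1$ and the real Euler class of the action is non-zero.
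\end{remark}

\subsection{Subdiagonal algebras}\label{subdiag}
Let $\A\subseteq M$ be a weak-$*$ closed unital subalgebra, let $D=\A\cap\A^*$, and let $\Phi:M\to D$ be the trace preserving conditional expectation. Following \cite{Arv}, $\A$ is \emph{subdiagonal} if $\A+\A^*$ is weak-$*$ dense in $M$ and $\Phi$ is multiplicative on $\A$. In that case $M_n(\A)$ is subdiagonal in $M_n(M)$, with $\Phi$ applied entrywise.

Put $\A_0=\A\cap\Ker\Phi$, and let $H^2$ and $H^2_0$ be the closures of $\A$ and $\A_0$ in $L^2(M)$. Then
$$L^2(M)=H^2_0\oplus L^2(D)\oplus(H_0^2)^*,\qquad H^2=H^2_0\oplus L^2(D).$$
Thus $f\in L^2(M)$ lies in $H^2$ exactly when $\tau(fa)=0$ for all $a\in\A_0$, and in $H^2_0$ exactly when $\tau(fa)=0$ for all $a\in\A$. The map $\Phi$ extends to the orthogonal projection onto $L^2(D)$, and it remains multiplicative when one factor is in $\A$ and the other is in $H^2$.

We need two theorems. The first is Exel's maximality theorem \cite{Exel}, combined with Arveson's description of maximal subdiagonal algebras \cite{Arv}. The second is Labuschagne's Jensen inequality \cite{Lab}.

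\begin{thm}\label{cited}
Let $\A$ be a subdiagonal algebra in $(M,\tau)$.
\begin{enumerate}
\item $\A=M\cap H^2$.
\item $\Delta(\Phi(Z))\le\Delta(Z)$ for every $Z\in M_n(\A)$.
\end{enumerate}
\end{thm}

\section{Cofinite invariant subspaces}

In this section $\A\subseteq M$ is any subdiagonal algebra. Let $H^2_n$ be the Hilbert space of columns of length $n$ over $H^2$. An \emph{invariant subspace} is a closed subspace $\M\subseteq H^2_n$ with $\M\A\subseteq\M$. Since $D$ is self-adjoint, $P_\M$ commutes with right multiplication by $D$. Its compression to $L^2(D)^n$ is therefore left multiplication by a positive contraction $Q_\M\in M_n(D)$.

\begin{defn}
An invariant subspace $\M$ is \emph{cofinite} if $Q_\M$ is invertible. A matrix $\Theta\in M_n(\A)$ is \emph{inner} if it is unitary, and \emph{regular inner} if in addition $\Phi(\Theta)$ is invertible.
\end{defn}

Any invariant subspace containing a cofinite one is cofinite. The next lemma is a case of the non-commutative Beurling theorem (compare \cite{BL}). We include the proof because we need the value of the constant term.

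\begin{lemma}\label{beurling}
If $\M\subseteq H^2_n$ is cofinite, then $\M=\Theta H^2_n$ for a regular inner $\Theta\in M_n(\A)$ with $\Phi(\Theta)=Q_\M^{1/2}$.
\end{lemma}

\begin{proof}
Let $\mathbf 1_j$ be the $j$th column of the identity matrix, and put $w_j=P_\M\mathbf 1_j$. Let $W$ be the matrix with columns $w_j$, so that $\Phi(W)=Q:=Q_\M$. For $f\in\M$ and $a\in\A$ we have $fa\in\M$, and so
\begin{equation}\label{wander}
\tau(w_i^*fa)=\ip{w_i}{fa}=\ip{\mathbf 1_i}{fa}=\tau(\Phi(f_i)\Phi(a)).
\end{equation}
Take $f=w_j$. Then $\tau(w_i^*w_ja)$ is zero for $a\in\A_0$, and equals $\tau(Q_{ij}a)$ for $a\in D$. Interchanging $i$ and $j$ and taking adjoints shows that it is also zero for $a\in\A_0^*$. Hence $w_i^*w_j-Q_{ij}\in L^1(M)$ annihilates $\A+\A^*$, and so $W^*W=Q$.

In particular $W$ is bounded, and $W\in M_n(\A)$ by Theorem \ref{cited}. Put $\Theta=WQ^{-1/2}$. This is an isometry in the finite algebra $M_n(M)$, hence a unitary, and $\Phi(\Theta)=Q^{1/2}$. Its columns belong to $\M$, so $\Theta H^2_n\subseteq\M$. Conversely, let $f\in\M$. By \eqref{wander} with $a\in\A_0$ we have $W^*f\in H^2_n$, and therefore $f=\Theta Q^{-1/2}W^*f\in\Theta H^2_n$.
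\end{proof}

For a regular inner $\Theta$, set
$$\ell(\Theta)=-\log\Delta(\Phi(\Theta)).$$
Then $\ell(\Theta_1\Theta_2)=\ell(\Theta_1)+\ell(\Theta_2)$. Since $\Phi(\Theta)$ is a contraction, $\ell(\Theta)\ge0$. If $\ell(\Theta)=0$, then $\Phi(\Theta)$ is unitary and
$$\|\Theta-\Phi(\Theta)\|_2^2=\|\Theta\|_2^2-\|\Phi(\Theta)\|_2^2=0,$$
so that $\Theta\in M_n(D)$ and $\Theta H^2_n=H^2_n$.

If $\Theta,\Psi$ are inner and $\Theta H^2_n\subseteq\Psi H^2_n$, then $\Psi^*\Theta$ is inner by Theorem \ref{cited}. If moreover $\Theta$ is regular, then so are $\Psi$ and $\Psi^*\Theta$, because one-sided inverses in the finite algebra $M_n(D)$ are two-sided. In this case $\ell(\Theta)=\ell(\Psi)+\ell(\Psi^*\Theta)$. These observations show that the following definition is unambiguous, and they prove the lemma after it.

\begin{defn}
The \emph{colength} of a cofinite subspace $\M=\Theta H^2_n$ is
$$\ell(\M)=\ell(\Theta)=-\tfrac12\Tr\log Q_\M .$$
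\end{defn}

\begin{lemma}\label{strict}
If $\M\subseteq\N$ are cofinite, then $\ell(\M)\ge\ell(\N)$, with equality only if $\M=\N$.
\end{lemma}

We now compare the two denominators in a fraction $B^{-1}A=A'(B')^{-1}$.

\begin{prop}\label{denominators}
Let $A,B,A',B'\in M_n(\A)$ be regular inner, with $AB'=BA'$.
\begin{enumerate}
\item If $AH^2_n+BH^2_n$ is dense in $H^2_n$, then $\ell(B')\ge\ell(B)$.
\item If $AH^2_n\cap BH^2_n=AB'H^2_n$, then $\ell(B')\le\ell(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By hypothesis we can choose $X_1,X_2\in M_n(\A)$ so that $Y=BX_2-AX_1$ has $\|Y-I\|_2$ as small as we please. Replace $X_2$ by $X_2+\Phi(B)^{-1}(I-\Phi(Y))$. This multiplies $\|Y-I\|_2$ by at most $1+\|\Phi(B)^{-1}\|$, and it makes $\Phi(Y)=I$. Put
$$Z=\begin{pmatrix}B'&X_1\\A'&X_2\end{pmatrix}\in M_{2n}(\A),\qquad\text{so that}\qquad
\begin{pmatrix}I&0\\-A&B\end{pmatrix}Z=\begin{pmatrix}B'&X_1\\0&Y\end{pmatrix}.$$
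Since $B$ and $B'$ are unitary, taking determinants gives $\Delta(Z)=\Delta(Y)$. Applying $\Phi$ first and then taking determinants gives $e^{-\ell(B)}\Delta(\Phi(Z))=e^{-\ell(B')}$. By Jensen's inequality and \eqref{amgm},
$$e^{\ell(B)-\ell(B')}=\Delta(\Phi(Z))\le\Delta(Z)=\Delta(Y)\le\big(\|Y\|_2^2/n\big)^{n/2}.$$
The right side tends to $1$ as $\|Y-I\|_2\to0$.

(2) We first show that the rows $x_1B'+x_2A'$, where $x_1,x_2$ are rows over $\A$, are dense in the space of rows over $H^2$. Write a row orthogonal to all of them as $f^*$, where $f$ is a column over $(H^2)^*$. Then
$$\tau(x_1B'f)=\tau(x_2A'f)=0$$
for all $x_1,x_2$, so $B'f$ and $A'f$ are columns over $H^2_0$. Hence
$$AB'f=BA'f\in AH^2_n\cap BH^2_n=AB'H^2_n,$$
and $f\in H^2_n$. Now $\Phi(B')\Phi(f)=\Phi(B'f)=0$, so $\Phi(f)=0$. The entries of $f$ thus lie in $H^2_0\cap(H^2)^*=\{0\}$, which proves the density.

We can therefore choose $X_1,X_2\in M_n(\A)$ so that $Y=X_1B'+X_2A'$ has $\|Y-I\|_2$ arbitrarily small. After replacing $X_1$ by $X_1+(I-\Phi(Y))\Phi(B')^{-1}$ we may also assume that $\Phi(Y)=I$. Put
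$$Z=\begin{pmatrix}X_1&X_2\\-A&B\end{pmatrix}\in M_{2n}(\A),\qquad\text{so that}\qquad
Z\begin{pmatrix}B'&0\\A'&I\end{pmatrix}=\begin{pmatrix}Y&X_2\\0&B\end{pmatrix}.$$
As before, $e^{\ell(B')-\ell(B)}=\Delta(\Phi(Z))\le\Delta(Z)=\Delta(Y)$, and \eqref{amgm} completes the proof.
\end{proof}

\begin{thm}\label{modular}
Let $\M,\N\subseteq H^2_n$ be invariant subspaces whose intersection is cofinite. Then
$$\ell(\M\cap\N)+\ell(\ov{\M+\N})=\ell(\M)+\ell(\N).$$
\end{thm}

\begin{proof}
All four subspaces are cofinite. By Lemma \ref{beurling} and the observations following it, there are regular inner matrices $\Psi,A,B,A',B'$ with $AB'=BA'$ and
$$\ov{\M+\N}=\Psi H^2_n,\quad \M=\Psi AH^2_n,\quad \N=\Psi BH^2_n,\quad \M\cap\N=\Psi AB'H^2_n .$$
Since $\Psi$ is unitary, both hypotheses of Proposition \ref{denominators} hold, and $\ell(B')=\ell(B)$. Each side of the asserted identity is then $2\ell(\Psi)+\ell(A)+\ell(B)$.
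\end{proof}

\section{Operators commuting with the twisted regular representation}

Fix an orientation preserving action of $G$ on the circle, a normalized cocycle $\sigma$ on $G$ with $|\sigma|=1$, and $\la\in\C$ with $0<|\la|<1$. Put
$$\alpha_\la=\sigma\la^{\eu},\qquad q=|\la|^{-2}.$$
Left and right multiplication in $\C^{\alpha_\la}[G]$ define contractions on $\ell^2(G)$:
$$L_g\delta_h=\alpha_\la(g,h)\delta_{gh}=R_h\delta_g .$$
Let $\mathcal C_\la$ be the commutant of $\{R_h:h\in G\}$ in the bounded operators on $\ell^2(G)$. The map $u_g\mapsto L_g$ embeds $\C^{\alpha_\la}[G]$ in $\mathcal C_\la$. The operators $R_h$ act coordinatewise on $\ell^2(G)^n$, and we call a closed subspace invariant under all of them a \emph{submodule}.

\subsection{The Hardy space of the action}
Let $M$ be the von Neumann algebra of $\tilde G$, twisted by the pullback of the unimodular cocycle $\sigma$, with its canonical trace. It is generated by a central unitary $t$ and unitaries $U_g$, $g\in G$, with
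$$U_gU_h=\sigma(g,h)\,t^{\eu(g,h)}U_{gh}.$$
The elements $t^jU_g$, for $(g,j)\in\tilde G$, form an orthonormal basis of $L^2(M)$. Let $\A$ be the weak-$*$ closed span of those with $j\ge0$.

\begin{lemma}
$\A$ is subdiagonal in $M$, and $D$ is generated by $\{U_g:g\in G_0\}$.
\end{lemma}

\begin{proof}
Consider the action of $\tilde G$ on $\R$ from Subsection \ref{euler}. We have
$$P:=\{(g,j):j\ge0\}=\{\gamma\in\tilde G:\gamma(0)\ge0\}.$$
Since $\tilde G$ acts by increasing maps, $P$ is a semigroup, $P\cup P^{-1}=\tilde G$, and $P\cap P^{-1}=G_0\times\{0\}$ is the stabilizer of $0$. Hence $\A$ is an algebra and $\A+\A^*$ is weak-$*$ dense. An element of $\A\cap\A^*$ has its Fourier coefficients supported in the stabilizer, and so belongs to the von Neumann subalgebra generated by that subgroup. This identifies $D$, and $\Phi$ deletes all other Fourier coefficients.

If $\gamma,\gamma'\in P$, then $\gamma\gamma'(0)\ge\gamma(0)\ge0$, so $\gamma\gamma'$ fixes $0$ exactly when both factors do. Thus $\Phi$ is multiplicative on the spanning set of $\A$. By separate weak-$*$ continuity it is multiplicative on $\A$.
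\end{proof}

Identify $H^2$ with $H^2(\D)\otimes\ell^2(G)$ by $t^jU_g\leftrightarrow z^j\otimes\delta_g$. Then $t$ is multiplication by $z$, and $L^2(D)=1\otimes\ell^2(G_0)$. Evaluation at $z=\la$ is a bounded surjection
$$\ev_\la:H^2_n\to\ell^2(G)^n .$$
Its kernel is $b_\la H^2_n$, where $b_\la=(t-\la)(1-\ov\la t)^{-1}$ is a central unitary in $\A$ with $\Phi(b_\la)=-\la$. Checking on basis vectors gives
\begin{equation}\label{intertwine}
\ev_\la(ft)=\la\,\ev_\la(f),\qquad \ev_\la(fU_h)=R_h\,\ev_\la(f).
\end{equation}

For a submodule $V\subseteq\ell^2(G)^n$, put
\begin{equation}\label{pullback}
\M_V=\ev_\la^{-1}(V)=b_\la H^2_n\oplus(k_\la\otimes V),\qquad k_\la(z)=(1-\ov\la z)^{-1}.
\end{equation}
By \eqref{intertwine}, and because the right action of $M$ on $L^2(M)$ is normal, $\M_V$ is an invariant subspace of $H^2_n$. By \eqref{pullback}, the map $V\mapsto\M_V$ is injective and preserves intersections and closed sums.

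\begin{defn}
Let $V\subseteq\ell^2(G)^n$ be a submodule, and let $p_V$ be the compression of $P_V$ to $\ell^2(G_0)^n$. Write $\delta_{1,i}$ for the vector $\delta_1$ in the $i$th coordinate. The \emph{dimension} of $V$ is
$$\dim_\la V=\sum_{i=1}^n\big\langle\delta_{1,i},\ \log_q\big(I+(q-1)p_V\big)\,\delta_{1,i}\big\rangle .$$
\end{defn}

\begin{lemma}\label{dimlength}
$\M_V$ is cofinite, and $\ell(\M_V)=(n-\dim_\la V)\log(1/|\la|)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the projection of $H^2(\D)$ onto $\C k_\la$, so that $\ip{1}{\kappa1}=1-|\la|^2$. By \eqref{pullback}, $P_{\M_V}=I-\kappa\otimes(I-P_V)$. Compressing to $L^2(D)^n$ gives
$$Q_{\M_V}=I-(1-|\la|^2)(I-p_V)=q^{-1}\big(I+(q-1)p_V\big)\ \ge\ q^{-1}I .$$
So $Q_{\M_V}$ is invertible, and $-\frac12\Tr\log Q_{\M_V}=\frac12(n-\dim_\la V)\log q$.
\end{proof}

\begin{thm}\label{dimthm}
Let $V,V'\subseteq\ell^2(G)^n$ and $W\subseteq\ell^2(G)^m$ be submodules.
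\begin{enumerate}
\item $\dim_\la\{0\}=0$, $\dim_\la\ell^2(G)^n=n$, and $\dim_\la(V\oplus W)=\dim_\la V+\dim_\la W$.
\item If $V\subseteq V'$, then $\dim_\la V\le\dim_\la V'$, with equality only if $V=V'$.
\item $\dim_\la(V\cap V')+\dim_\la\ov{V+V'}=\dim_\la V+\dim_\la V'$.
\item $\dim_\la$ is continuous along increasing and decreasing nets of submodules.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is immediate from the definition, since $p_{V\oplus W}=p_V\oplus p_W$. By Lemma \ref{dimlength}, parts (2) and (3) are Lemma \ref{strict} and Theorem \ref{modular} for $\M_V$ and $\M_{V'}$. Along a monotone net the projections converge strongly, and the continuous functional calculus is strongly continuous on positive contractions. This gives (4).
\end{proof}

\begin{remark}
For the trivial action, $p_V=P_V$ is a projection and $\dim_\la$ is the von Neumann dimension \eqref{vN}. In general the logarithm is needed. Let $G=\Z/N\Z$, $N\ge2$, act by rotations, and let $\sigma=1$. For each of the $N$ solutions of $\mu^N=\la$, the vector $\sum_{j=0}^{N-1}\mu^{-j}\delta_j$ spans a submodule $V$, and
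$$p_V=\Big(\sum_{j=0}^{N-1}q^{j/N}\Big)^{-1}=\frac{q^{1/N}-1}{q-1}<\frac1N,\qquad\text{while}\qquad \dim_\la V=\frac1N .$$
\end{remark}

\subsection{Closed equivariant operators}
A linear map $T:\Dom T\subseteq\ell^2(G)^n\to\ell^2(G)^m$ is \emph{equivariant} if $R_h\Dom T\subseteq\Dom T$ and $TR_h=R_hT$ on $\Dom T$, for every $h\in G$. We do not assume that the domain is dense. Thus $T$ is closed and equivariant exactly when its graph $\Gamma(T)$ is a submodule of $\ell^2(G)^{n+m}$.

\begin{thm}\label{ranknull}
If $T$ is closed and equivariant, then
$$\dim_\la\ov{\Dom T}=\dim_\la\Gamma(T)=\dim_\la\Ker T+\dim_\la\ov{\Ran T}.$$
In particular, if $T$ is also densely defined, then it has no proper closed equivariant extension.
\end{thm}

\begin{proof}
The submodules $\Gamma(T)$ and $0\oplus\ell^2(G)^m$ have zero intersection, and their closed sum is $\ov{\Dom T}\oplus\ell^2(G)^m$. So parts (1) and (3) of Theorem \ref{dimthm} give the first equality.

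The submodules $\Gamma(T)$ and $\ell^2(G)^n\oplus0$ intersect in $\Ker T\oplus0$, and their closed sum is $\ell^2(G)^n\oplus\ov{\Ran T}$. This gives the second equality. The last assertion follows from the first equality and Theorem \ref{dimthm}(2).
\end{proof}

\subsection{Stable finiteness}
Matrices over $\mathcal C_\la$ are precisely the bounded, everywhere defined equivariant operators between the spaces $\ell^2(G)^n$.

\begin{cor}\label{commutant}
The algebra $\mathcal C_\la$ is stably finite, and $\rk A=\dim_\la\ov{\Ran A}$ is a faithful Sylvester rank function on it.
\end{cor}

\begin{proof}
If $A,B\in M_n(\mathcal C_\la)$ and $AB=I$, then $A$ is onto. By Theorem \ref{ranknull} its kernel has dimension zero, so $A$ is injective. Since $A(BA-I)=0$, we get $BA=I$.

Normalization, faithfulness, additivity on direct sums, and the inequality $\rk(AB)\le\rk A$ follow from Theorem \ref{dimthm}. Theorem \ref{ranknull}, applied to the restriction of $A$ to $\ov{\Ran B}$, gives $\rk(AB)\le\rk B$.

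Finally, let $V$ be the closure of the range of $\left(\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right)$, and let $T$ be the restriction to $V$ of the projection onto the second block. Then $\ov{\Ran T}=\ov{\Ran B}$ and $\Ker T\supseteq\ov{\Ran A}\oplus0$. Hence $\dim_\la V\ge\rk A+\rk B$.
\end{proof}

\begin{cor}\label{main}
Let $G$ be any group with an orientation preserving action on the circle, and let $\eu$ be the Euler cocycle of the action.
\begin{enumerate}
\item Let $\alpha$ be a complex cocycle on $G$ such that the class of $\log|\alpha|$ in $H^2(G;\R)$ is a real multiple of the class of $\eu$. Then $\C^\alpha[G]$ is stably finite and has a faithful Sylvester rank function.
\item For every field $K$ of characteristic zero and every $\la\in K^\times$, the algebra $K^{\la^{\eu}}[G]$ is stably finite.
\end{enumerate}
\end{cor}

\begin{proof}
(1) After rescaling the basis, $\alpha=\sigma r^{\eu}$ with $\sigma$ a unimodular cocycle and $r>0$. If $r<1$, then $\C^\alpha[G]\subseteq\mathcal C_r$ and Corollary \ref{commutant} applies. The case $r>1$ reduces to this one by \eqref{opp}. The case $r=1$ is classical, since $\C^\sigma[G]$ embeds in the twisted group von Neumann algebra, which has a faithful trace.

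(2) Suppose that $AB=I$. The coefficients of the entries of $A$ and $B$, together with $\la$, generate a subfield of $K$ which embeds in $\C$. Now apply (1).
\end{proof}

\begin{cor}\label{homeo}
Every twisted group algebra of $\Homeo_+(S^1)$ over a field of characteristic zero is stably finite.
\end{cor}

\begin{proof}
By Thurston's theorem \cite{Thu}, the discrete group $G=\Homeo_+(S^1)$ has the same integral homology as the classifying space of the topological group, which is $\C P^\infty$. So $H_1(G;\Z)=0$, and the Euler class maps $H_2(G;\Z)$ isomorphically onto $\Z$. By the universal coefficient theorem, every class in $H^2(G;K^\times)$ is represented by $\la^{\eu}$ for some $\la\in K^\times$. Apply Corollary \ref{main}(2).
\end{proof}

\section{Dimension as the multiplicity of a zero}

We keep the action and the cocycle $\sigma$ fixed, and now let $\la$ vary. Since $b_\la$ is central, any $A\in M_n(\A)$ maps $b_\la H^2_n$ into itself. It therefore induces an operator $A(\la)\in M_n(\mathcal C_\la)$, defined by $A(\la)\,\ev_\la=\ev_\la A$. For a finite sum $A=\sum A_{j,g}t^jU_g$ with scalar matrix coefficients, $A(\la)=\sum A_{j,g}\la^jL_g$. The kernels of these operators satisfy a Blaschke condition.

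\begin{cor}
If $A\in M_n(\A)$ and $\Delta(\Phi(A))>0$, then
$$\sum_{0<|\la|<1}\big(\dim_\la\Ker A(\la)\big)\log\frac1{|\la|}\ \le\ \log\frac{\Delta(A)}{\Delta(\Phi(A))}.$$
In particular, $A(\la)$ is injective with dense range for all but countably many $\la$ in the punctured disk.
\end{cor}

\begin{proof}
Let $\la_1,\dots,\la_k$ be distinct points of the punctured disk, and put
$$\M_j=\ev_{\la_j}^{-1}\big(\ov{\Ran A(\la_j)}\big),\qquad \N_j=\M_1\cap\dots\cap\M_j,\qquad B_j=b_{\la_1}\cdots b_{\la_j}.$$
By Lemma \ref{dimlength} and Theorem \ref{ranknull},
$$\ell(\M_j)=\big(\dim_{\la_j}\Ker A(\la_j)\big)\log(1/|\la_j|).$$
We have $\N_j\supseteq B_jH^2_n$, so $Q_{\N_j}\ge|\la_1\cdots\la_j|^2I$ and $\N_j$ is cofinite. The finite Blaschke products $B_{j-1}$ and $b_{\la_j}$ have no common zero, so $\N_{j-1}+\M_j=H^2_n$ for $j\ge2$. Theorem \ref{modular} now gives $\ell(\N_k)=\sum_j\ell(\M_j)$.

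Write $\N_k=\Theta H^2_n$ as in Lemma \ref{beurling}. Since $AH^2_n\subseteq\N_k$, the matrix $\Theta^*A$ belongs to $M_n(\A)$. By Jensen's inequality,
$$\Delta(\Phi(A))=e^{-\ell(\N_k)}\Delta(\Phi(\Theta^*A))\le e^{-\ell(\N_k)}\Delta(A).$$
This bounds every finite partial sum. The last assertion follows from Theorem \ref{dimthm}(2) and Theorem \ref{ranknull}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOP} P. Ara, K. C. O'Meara and F. Perera, Stable finiteness of group rings in arbitrary characteristic, \emph{Adv. Math.} 170 (2002), 224--238.

\bibitem{Arv} W. B. Arveson, Analyticity in operator algebras, \emph{Amer. J. Math.} 89 (1967), 578--642.

\bibitem{Ber} H. Bercovici, \emph{Operator theory and arithmetic in $H^\infty$}, Amer. Math. Soc., 1988.

\bibitem{BL} D. P. Blecher and L. E. Labuschagne, A Beurling theorem for noncommutative $L^p$, \emph{J. Operator Theory} 59 (2008), 29--51.

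\bibitem{BLMM} E. I. Bunina, W. Lee, A. Miasnikov and K. Muliarchyk, Failure of direct finiteness for group algebras in every odd characteristic, arXiv:2610.22536.

\bibitem{ES} G. Elek and E. Szab\'o, Sofic groups and direct finiteness, \emph{J. Algebra} 280 (2004), 426--434.

\bibitem{Exel} R. Exel, Maximal subdiagonal algebras, \emph{Amer. J. Math.} 110 (1988), 775--782.

\bibitem{FK} B. Fuglede and R. V. Kadison, Determinant theory in finite factors, \emph{Ann. of Math.} 55 (1952), 520--530.

\bibitem{Ghys} \'E. Ghys, Groups acting on the circle, \emph{Enseign. Math.} 47 (2001), 329--407.

\bibitem{HL} H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables, \emph{Acta Math.} 99 (1958), 165--202.

\bibitem{JM} M. T. Jury and R. T. W. Martin, Operators affiliated to the free shift on the free Hardy space, \emph{J. Funct. Anal.} 277 (2019).

\bibitem{Kap} I. Kaplansky, \emph{Fields and rings}, 2nd ed., University of Chicago Press, 1972.

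\bibitem{Lab} L. E. Labuschagne, A noncommutative Szeg\H{o} theorem for subdiagonal subalgebras of von Neumann algebras, \emph{Proc. Amer. Math. Soc.} 133 (2005), 3643--3646.

\bibitem{Lin} P. A. Linnell, Zero divisors and $L^2(G)$, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 315 (1992), 49--53.

\bibitem{Lueck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Neu} B. H. Neumann, On ordered division rings, \emph{Trans. Amer. Math. Soc.} 66 (1949), 202--252.

\bibitem{OAI1} OpenAI, A counterexample to the soficity conjecture, in \emph{Ten advances in mathematics and theoretical computer science}, Chapter 3, 2026.

\bibitem{OAI2} OpenAI, A torsion-free group algebra that is not directly finite, preprint, 2026.

\bibitem{Sua} D. Su\'arez, Closed commutants of the backward shift operator, \emph{Pacific J. Math.} 179 (1997), 371--396.

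\bibitem{Thu} W. Thurston, Foliations and groups of diffeomorphisms, \emph{Bull. Amer. Math. Soc.} 80 (1974), 304--307.

\end{thebibliography}

\end{document}
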